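\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\UD}{\mathrm{UD}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dprob}{\triangle_{\mathrm{prob}}}

\begin{document}

\title[Linear programming bounds by shrinking balls]{Linear programming bounds in homogeneous spaces: A short proof by shrinking balls}
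\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wackenhuth's linear programming bound for sphere packings in commutative spaces. It needs only continuity and integrability of the witness function, and so it also proves the conjecture of Cohn and Zhao on hyperbolic packings under its original hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Euclidean bound}
Let $f:\R^n\to\R$ be continuous and integrable, and suppose that $f(x)\leq 0$ for $\|x\|\geq 2r$, that $\widehat f\geq 0$ and that $\widehat f(0)>0$. Then no packing of $\R^n$ by balls of radius $r$ has density greater than
\[
\operatorname{vol}(B(0,r))\,\frac{f(0)}{\widehat f(0)}.
\]
This is the bound of Cohn and Elkies \cite{CE}, which is sharp in dimensions $8$ and $24$ \cite{V,CKMRV}. The first proof applied Poisson summation to periodic packings and required decay conditions on $f$ and $\widehat f$, later removed in \cite[Section 9]{CK}. Cohn and Zhao \cite[Section 3.2]{CZ} found a direct proof which works inside a large ball. All of these arguments neglect the boundary of a large region, which cannot be done in hyperbolic space.

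\subsection{The hyperbolic bound}
Bowen and Radin \cite{BR1,BR2} defined the optimal density $\triangle(r,\Hyp^n)$ of hyperbolic packings by means of random packings with an isometry-invariant law; see Section \ref{s:densities}. Fix $x_0\in\Hyp^n$. If $f$ is integrable and radial about $x_0$, let $\widehat f$ be its spherical transform, so that $\widehat f(\one)$ is the integral of $f$. The following statement was conjectured in \cite[Section 5]{CZ}.

\begin{mainthm}\label{t:A}
Let $f:\Hyp^n\to\R$ be radial, continuous and integrable. If $f(x)\leq 0$ for $d(x,x_0)\geq 2r$, $\widehat f\geq 0$ and $\widehat f(\one)>0$, then
\[
\triangle(r,\Hyp^n)\leq \operatorname{vol}(B(x_0,r))\,\frac{f(x_0)}{\widehat f(\one)}.
\]
\end{mainthm}

\begin{remark}
\begin{enumerate}[(i)]
\item Cohn and Zhao treated periodic packings, building on unpublished work of Cohn, Lurie and Sarnak. By a theorem of Bowen \cite{B}, periodic packings suffice when $n=2$.
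\item Wackenhuth \cite{W} proved the bound in every dimension when $f$ is a Harish-Chandra $L^1$-Schwartz function; the result was announced in \cite{Wnote}. As noted in \cite[Remark 1.1]{W}, this hypothesis is stronger than the conjectured one. We know of no earlier proof of Theorem \ref{t:A} for $n\geq 3$.
\end{enumerate}
\end{remark}

\subsection{Commutative spaces}\label{s:setting}
The following assumptions are in force throughout.
\begin{itemize}
\item $G$ is a locally compact second countable group and $K$ is a compact subgroup. They form a \emph{Gelfand pair}: the convolution algebra $L^1(G,K)$ of bi-$K$-invariant integrable functions is commutative.
\item $d$ is a proper $G$-invariant metric on $X\coloneqq G/K$ which induces the quotient topology.
\end{itemize}
Put $x_0\coloneqq eK$, let $m_G$ be a Haar measure on $G$ and let $m_X$ be its image on $X$. Fix $r>0$.

\begin{definition}
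A \emph{witness function} is a bi-$K$-invariant function $f:G\to\R$ such that
\begin{enumerate}[label=(W\arabic*)]
\item $f(g)\leq 0$ whenever $d(gx_0,x_0)\geq 2r$,
\item $\widehat f\geq 0$ and $\widehat f(\one)>0$,
\item $f$ is continuous and integrable.
\end{enumerate}
\end{definition}

Section \ref{s:densities} recalls two notions of optimal density: $\triangle(r,X)$ for deterministic packings and $\Dprob(r,X)$ for invariant random packings. We bound both.

\begin{mainthm}\label{t:B}
Every witness function $f$ satisfies
\[
\triangle(r,X)\leq\Dprob(r,X)\leq m_X(B(x_0,r))\,\frac{f(e)}{\widehat f(\one)}.
\]
\end{mainthm}

The main theorem of \cite{W} is this bound under three further hypotheses: $G$ is a Lie group, an invariant pointwise ergodic theorem holds for balls, and $f$ lies in a ``Schwartz-like'' algebra. Such algebras are by definition contained in $L^1(G,K)\cap C(G)$. Hence Theorem \ref{t:B} contains that theorem, including its cases of Euclidean spaces, symmetric spaces and Heisenberg groups. Theorem \ref{t:A} is the case $G=\operatorname{Isom}(\Hyp^n)$, $K=O(n)$.

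\subsection{Methods and proof}
As in \cite{W}, the task is to bound the intensity of an invariant random packing, and this is done by estimating one integral of $f$ from both sides. In \cite{W} the integral is taken against the autocorrelation measure of the packing, which in general is infinite. One constructs this measure, shows that it is positive-definite, and transforms it by the Plancherel--Godement theorem. The resulting identity holds at first only for convolutions of compactly supported functions. Extending it takes a cut-off argument and, for each class of spaces, a Bochner--Schwartz theorem. The recent Euclidean treatment of Cohen, Cohn and Viazovska \cite[Sections 2 and 4]{CCV} also rests on the Bochner--Schwartz theorem.

We integrate $f$ against a bounded function instead. Shrink all balls of a random packing with law $\mu$ to a small radius $\eps$, and let $A$ be the event that $x_0$ is still covered. Condition (W2) makes $f$ act as a positive operator on $L^2(\mu)$. Testing this operator on $1_A-\mu(A)$ gives
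\begin{equation}\label{e:idea}
\widehat f(\one)\,\mu(A)^2\leq\int_G f(g)\,\mu(A\cap gA)\,dm_G(g).
\end{equation}
The right side is $\mu(A)$ times the expected integral of $f$ over the shrunken balls, given that one of them covers $x_0$. That ball contributes about $f(e)$ times its volume, and by (W1) the positive contribution of the others is negligible. The volume then cancels and the bound remains. No measure or distribution is ever transformed, and both sides of \eqref{e:idea} make sense for any integrable $f$. This is why no decay or smoothness condition appears.

The ingredients of \eqref{e:idea} are classical. Testing an operator on a centred indicator function is the idea of Hoffman's eigenvalue bound. Bachoc, DeCorte, Oliveira and Vallentin \cite{BDOV} extended that bound to operators on probability spaces; see \cite{Go} for hyperbolic surfaces and \cite{HST} for measure preserving graphs. Return probabilities are used in the same way in the theory of van der Corput sets, which goes back to \cite{KMF}. The mean is also subtracted in \cite[Section 3]{CZ}, following Kabatiansky and Levenshtein, and in the reduced autocorrelation of \cite{W}. Our contribution is to apply this inequality to shrunken balls, so that it replaces the diffraction theory of \cite{W}.

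\subsection{Organization of the article}
Section \ref{s:harmonic} converts (W2) into positivity of operators. Section \ref{s:densities} defines the two densities and compares them. Section \ref{s:bound} proves Theorem \ref{t:B}. No result of \cite{W} is used.

\section{Background in harmonic analysis}\label{s:harmonic}

\subsection{Notation}
Balls are open. We write
\[
B_t\coloneqq B(x_0,t),\qquad G_t\coloneqq\{g\in G\mid gx_0\in B_t\},\qquad v(t)\coloneqq m_X(B_t)=m_G(G_t).
\]
For $t>0$ every ball of radius $t$ has volume $v(t)\in(0,\infty)$, and $G_t$ is symmetric and bi-$K$-invariant. A bi-$K$-invariant function on $G$ is also regarded as a function on $X$. Integration against $m_G$ and $m_X$ is abbreviated to $dg$ and $dx$, and $dk$ is the Haar probability measure of $K$. For $h\in L^1(G)$ put
\[
h^*(g)\coloneqq\overline{h(g^{-1})},\qquad h^\natural(g)\coloneqq\int_K\int_K h(kgk')\,dk\,dk'.
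\]

\subsection{The spherical transform}
We use two textbook facts about Gelfand pairs \cite[Chapter 8]{Wolf}. First, $G$ is unimodular. Second, the characters (nonzero multiplicative linear functionals) of $L^1(G,K)$ are the maps
\[
h\mapsto\int_G h(g)\,\omega(g^{-1})\,dg,
\]
where $\omega$ runs through the \emph{bounded spherical functions}. These functions are continuous and bi-$K$-invariant.

A bounded continuous function $\omega$ is \emph{positive-definite} if $\int_G (h^**h)\,\omega\,dg\geq0$ for all $h\in L^1(G)$. This property passes from $\omega$ to $g\mapsto\omega(g^{-1})$ and back. The \emph{spherical transform} of $f\in L^1(G,K)$ is the function
\[
\widehat f(\omega)\coloneqq\int_G f(g)\,\omega(g^{-1})\,dg
\]
on the set of positive-definite spherical functions $\omega$. That set contains the constant function $\one$.

\subsection{Positivity}
The next lemma is a classical consequence of the Bochner--Godement theorem. We prove it directly from the commutative Gelfand--Naimark theorem \cite[Chapter 1]{F}, in the following form: an element of a commutative $C^*$-algebra of operators is a positive operator if and only if every character of the algebra is nonnegative on it.

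\begin{lemma}\label{l:positive}
Let $f\in L^1(G,K)$ with $\widehat f\geq0$. For every strongly continuous unitary representation $\pi$ of $G$ and every vector $u$,
\[
\int_G f(g)\,\langle\pi(g)u,u\rangle\,dg\geq 0.
\]
\end{lemma}

\begin{proof}
The formula $\pi(h)\coloneqq\int_G h(g)\pi(g)\,dg$ defines a $*$-representation of $L^1(G)$, so the norm closure $\mathcal A$ of $\pi(L^1(G,K))$ is a commutative $C^*$-algebra. It suffices to show that $\chi(\pi(f))\geq0$ for each character $\chi$ of $\mathcal A$.

The composition $\chi\circ\pi$ is a character of $L^1(G,K)$. Let $\omega$ be its spherical function, and let $E\coloneqq\int_K\pi(k)\,dk=E^*$. For $h\in L^1(G)$, the operator $\pi((h^**h)^\natural)=E\pi(h)^*\pi(h)E$ is positive and lies in $\mathcal A$. Since $\omega$ is bi-$K$-invariant,
\[
\int_G(h^**h)(g)\,\omega(g^{-1})\,dg=\chi\bigl(\pi((h^**h)^\natural)\bigr)\geq0.
\]
Thus $\omega$ is positive-definite, and $\chi(\pi(f))=\widehat f(\omega)\geq0$.
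\end{proof}

\begin{corollary}\label{c:fe}
Every witness function satisfies $f(e)\geq0$.
\end{corollary}

\begin{proof}
The lemma, applied to $1_{B_\eps}\in L^2(X)$, gives $\int_G f(g)\,m_X(B_\eps\cap gB_\eps)\,dg\geq0$. The weight vanishes outside $G_{2\eps}$ and is positive on $G_\eps$, so $f$ is nonnegative at some point of $B_{2\eps}$. Let $\eps\to0$.
\end{proof}

\section{Densities of random and deterministic packings}\label{s:densities}

\subsection{Random packings}
A \emph{packing} is a set $P\subset X$ whose distinct points are at distance at least $2r$. For $0<s\leq r$ we put
\[
P^s\coloneqq\bigcup_{y\in P}B(y,s).
\]
This union is disjoint, and comparing volumes gives
\begin{equation}\label{e:count}
\#(P\cap B_t)\leq v(t+r)/v(r).
\end{equation}
The set $\UD_{2r}(X)$ of packings carries the Chabauty--Fell topology, generated by the conditions of meeting a given open set and of missing a given compact set. It is standard that this space is compact and metrizable, that $G$ acts on it continuously, and that $P\mapsto\sum_{y\in P}\psi(y)$ is continuous for $\psi\in C_c(X)$; see \cite[Section 3]{BHP}.

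An \emph{invariant random packing} is a $G$-invariant Borel probability measure $\mu$ on $\UD_{2r}(X)$. The expected number of points in a Borel set defines a $G$-invariant measure on $X$, which is locally finite by \eqref{e:count}. It therefore equals $i(\mu)\,m_X$ for a constant $i(\mu)\geq0$, the \emph{intensity} of $\mu$. In other words,
\begin{equation}\label{e:intensity}
\int\sum_{y\in P}\psi(y)\,d\mu(P)=i(\mu)\int_X\psi(x)\,dx\qquad\text{for Borel }\psi\geq0.
\end{equation}
For $0<s\leq r$ consider the open set
\[
A_s\coloneqq\{P\mid x_0\in P^s\}=\{P\mid P\cap B_s\neq\emptyset\}.
\]
A packing has at most one point in $B_s$, so \eqref{e:intensity} gives
\begin{equation}\label{e:As}
\mu(A_s)=i(\mu)\,v(s).
\end{equation}

\begin{definition}[Bowen--Radin \cite{BR1}]
The \emph{density} of $\mu$ is $D(\mu)\coloneqq\mu(A_r)=i(\mu)v(r)$. The supremum of $D(\mu)$ over all invariant random packings is denoted by $\Dprob(r,X)$.
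\end{definition}

\subsection{Deterministic packings}
This subsection is needed only for the first inequality in Theorem \ref{t:B}. The terminology follows \cite[Section 4.2]{W}.

\begin{definition}
A packing $P$ has \emph{density} $D(P)$ if
\[
\lim_{t\to\infty}\frac{m_X(B(x,t)\cap P^r)}{v(t)}=D(P)\qquad\text{for every }x\in X.
\]
It is \emph{generically measured} if there is an ergodic invariant random packing $\mu$ such that
\begin{equation}\label{e:generic}
\lim_{t\to\infty}\frac1{v(t)}\int_{G_t}F(gaP)\,dg=\int F\,d\mu
\end{equation}
for all $a\in G$ and all Riemann integrable $F$ on $\UD_{2r}(X)$, that is, all bounded Borel $F$ which are continuous $\mu$-almost everywhere. The supremum of the densities of generically measured packings is denoted by $\triangle(r,X)$.
\end{definition}

The following fact belongs to the Bowen--Radin framework \cite{BR2} and is quoted without proof in \cite{W}. We include an argument which uses \eqref{e:generic} for a single continuous function.

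\begin{proposition}\label{p:compare}
If $P$ has density $D(P)$ and satisfies \eqref{e:generic}, then $D(P)=D(\mu)$. Hence $\triangle(r,X)\leq\Dprob(r,X)$.
\end{proposition}

\begin{proof}
For $z=gx_0$ we have $m_X(B_s\cap B(z,t))=(1_{G_s}*1_{G_t})(g)$. This is continuous in $z$, and it is symmetric in $s$ and $t$ because $(G,K)$ is a Gelfand pair. In particular
\[
F(Q)\coloneqq m_X(B_r\cap Q^r)=\sum_{y\in Q}m_X(B_r\cap B(y,r))
\]
is continuous on $\UD_{2r}(X)$, and $\int F\,d\mu=i(\mu)v(r)^2$ by \eqref{e:intensity}. Integrate the identity $m_X(B_r\cap B(z,t))=m_X(B_t\cap B(z,r))$ over $z\in P^r$. By Fubini's theorem,
\begin{align*}
\int_{B_r}m_X(B(x,t)\cap P^r)\,dx&=\int_{B_t}m_X(B(x,r)\cap P^r)\,dx\\
&=\int_{G_t}F(g^{-1}P)\,dg=\int_{G_t}F(gP)\,dg,
\end{align*}
where the last step uses unimodularity and $G_t=G_t^{-1}$. Divide by $v(t)$ and let $t\to\infty$. Bounded convergence on the left and \eqref{e:generic} on the right give $v(r)D(P)=i(\mu)v(r)^2$.
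\end{proof}

\begin{remark}
If $m_X(\partial B_r)=0$, as for all the spaces listed in Section \ref{s:setting}, there is an even quicker argument, which also shows that the density exists. The function $1_{A_r}$ is continuous at every packing that misses $\partial B_r$, so it is Riemann integrable by \eqref{e:intensity}. For this function, \eqref{e:generic} says exactly that $m_X(B(x,t)\cap P^r)/v(t)\to D(\mu)$ at $x=a^{-1}x_0$.
\end{remark}

\section{The general linear programming bound}\label{s:bound}

\begin{theorem}\label{t:intensity}
If $\mu$ is an invariant random packing and $f$ is a witness function, then
\[
i(\mu)\,\widehat f(\one)\leq f(e).
\]
\end{theorem}

\begin{proof}
By Corollary \ref{c:fe} we may assume that $i(\mu)>0$. Put $N\coloneqq v(4r)/v(r)$ and fix $\eta>0$. The set $\{x\in X\mid f(x)\geq\eta\}$ is closed, and by (W1) it lies in the open ball $B_{2r}$. It is therefore a compact subset of that ball. Hence we can choose $0<\eps<r$ with
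\begin{equation}\label{e:eps}
f\leq f(e)+\eta\ \text{ on }B_{2\eps},\qquad f\leq\eta\ \text{ outside }B_{2r-2\eps}.
\end{equation}
Write $A\coloneqq A_\eps$.

\smallskip
\emph{Upper bound.} Let $P\in A$ and let $p$ be its point in $B_\eps$. The ball $B(p,\eps)$ lies in $B_{2\eps}$, so $f\leq f(e)+\eta$ on it. For any other $y\in P$ we have $d(y,p)\geq 2r$, so $B(y,\eps)$ misses $B_{2r-2\eps}$ and $f\leq\eta$ on it. If $y\notin B_{3r}$, then $B(y,\eps)$ even misses $B_{2r}$ and $f\leq0$ on it. By \eqref{e:count}, at most $N$ points of $P$, including $p$, lie in $B_{3r}$. Summing over the balls gives
\begin{equation}\label{e:upper}
\int_{P^\eps}f(x)\,dx\leq v(\eps)\bigl(f(e)+N\eta\bigr)\qquad\text{for all }P\in A.
\end{equation}

\smallskip
\emph{Lower bound.} Let $G$ act on $L^2(\mu)$ by $(\pi(g)u)(P)\coloneqq u(g^{-1}P)$. This representation is unitary since $\mu$ is invariant. It is strongly continuous since the action on $\UD_{2r}(X)$ is continuous and continuous functions are dense in $L^2(\mu)$. For $u\coloneqq 1_A-\mu(A)$ we have
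\[
\langle\pi(g)u,u\rangle=\mu(A\cap gA)-\mu(A)^2.
\]
Moreover, $P\in gA$ if and only if $gx_0\in P^\eps$. Lemma \ref{l:positive} and Fubini's theorem, which applies because $f$ is integrable, now give
\begin{equation}\label{e:lower}
\widehat f(\one)\,\mu(A)^2\leq\int_G f(g)\,\mu(A\cap gA)\,dg=\int_A\int_{P^\eps}f(x)\,dx\,d\mu(P).
\end{equation}

\smallskip
Together, \eqref{e:upper} and \eqref{e:lower} yield
\[
\widehat f(\one)\,\mu(A)^2\leq\mu(A)\,v(\eps)\bigl(f(e)+N\eta\bigr).
\]
By \eqref{e:As} we have $\mu(A)=i(\mu)v(\eps)>0$, and therefore $i(\mu)\widehat f(\one)\leq f(e)+N\eta$. Since $N$ does not depend on $\eta$, we may let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
The first inequality is Proposition \ref{p:compare}. For the second, Theorem \ref{t:intensity} gives $D(\mu)=i(\mu)v(r)\leq v(r)f(e)/\widehat f(\one)$ for every invariant random packing $\mu$.
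\end{proof}

\end{document}
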